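\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2 \rangle}
\newcommand{\polar}[1]{#1^{\circ}}
\newcommand{\orthproj}[2]{{#1}\mathbin{\big|}{#2}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{A Short Proof of Cauchy's Formula in the Funk Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arya and Mount proved that the Holmes--Thompson surface area of a convex body $G$, measured in the Funk geometry of an enclosing convex body $K$, is proportional to the mean area of the shadows of $G$ seen from the boundary of $K$. Their proof passes through volumes of cones, a decomposition over the vertices of a polytope, and a limiting argument. We give a direct proof for arbitrary convex bodies that needs none of these. The two sides of the formula measure the images of two explicit maps, and one differentiation shows that the derivatives of these maps are adjoint. Their Jacobians therefore agree, and never have to be evaluated. The same observation also gives the vertex decomposition, the Minkowski version of the formula, and Faifman's duality for Funk surface area.
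\end{abstract}

%=======================================================================
\section{Introduction} \label{s:intro}
%=======================================================================

By a classical theorem of Cauchy, the surface area of a convex body can be read off from its shadows. Let $d \geq 2$, write $\lambda_k$ for $k$-dimensional Hausdorff measure and $\sigma$ for its restriction to the unit sphere $S^{d-1}$ when $k = d-1$, and let $\omega_k$ be the volume of the unit ball of $\RE^k$. Then every convex body $G \subset \RE^d$ satisfies
\[
    \lambda_{d-1}(\bd G)
        ~=~ \frac{1}{\omega_{d-1}} \int_{S^{d-1}} \lambda_{d-1}\big(\orthproj{G}{u^\perp}\big) \, d\sigma(u),
\]
where $\orthproj{G}{E}$ denotes orthogonal projection onto the subspace $E$.

Arya and Mount~\cite{ArM26a} found the counterpart of this identity in the \emph{Funk geometry} of a convex body $K$, a non-symmetric relative of the Hilbert geometry. There the light sources lie on $\bd K$ rather than at infinity. For each $u \in S^{d-1}$, choose any point $v_K(u)$ of $K$ that maximizes $\inner{\cdot}{u}$, and let $-u^*$ be the hyperplane $\{y : \inner{y}{u} = -1\}$. The \emph{central shadow} of a convex body $G \subset \interior(K)$ is
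\[
    S_K(G,u) ~=~ -u^* \cap \cone(G - v_K(u)),
\]
where $\cone(A) = \{t a : t \geq 0,\ a \in A\}$. Let $\area^F_K(G)$ denote the Holmes--Thompson area of $\bd G$ in the Funk geometry of $K$ (defined in Section~\ref{s:ht}). The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[Arya and Mount~\cite{ArM26a}] \label{thm:main}
For all convex bodies $G, K \subset \RE^d$ with $G \subset \interior(K)$,
\[
    \area^F_K(G)
        ~=~ \frac{1}{\omega_{d-1}} \int_{S^{d-1}} \lambda_{d-1}(S_K(G,u)) \, d\sigma(u).
\]
\end{theorem}

No smoothness or strict convexity is assumed of either body. The idea is as follows. Let $\rho(x,u)$ be the distance from a point $x \in \bd G$ to the supporting hyperplane of $K$ with outer normal $u$, and let $\varphi = -\log \rho$. As $u$ varies, the gradient of $\varphi$ in $x$ traces the boundary of the polar of $K-x$, whose projection defines the area density at $x$. As $x$ varies, the gradient of $\varphi$ in $u$ traces the shadow $S_K(G,u)$. Mixed partial derivatives commute, so the two maps stretch area by the same factor. The two sides of Theorem~\ref{thm:main} are the integral of this factor over $\bd G \times S^{d-1}$, taken in the two possible orders.

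\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one~\cite{ArM26a}. It defines a Funk volume for nested cones and converts it into a boundary integral by means of a radial Jacobian. For a polytope $K$, it identifies the facets of the polar of $K-x$ with sections of normal cones, which yields a sum over the vertices of $K$. Each term is turned into an integral of shadows by two gnomonic projections. Finally, a general $K$ is approximated by polytopes, and both sides are shown to converge. We retain two devices from that proof, the two-to-one count for projections of a convex boundary and the exchange of two integrals. The cone volumes, the polytopes, the Jacobian evaluations, and the limits all disappear. Our one analytic tool beyond Tonelli's theorem is the change-of-variables formula on the boundary of a convex body, which the original proof also uses.

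The function $\varphi$ is not new. Yamada~\cite{Yam14} expressed the Funk distance from $x$ to $y$ as $\sup_u (\varphi(y,u) - \varphi(x,u))$, and Arya and Mount~\cite[Section~2.2]{ArM26c} used such logarithmic potentials, together with their symmetry under polarity, to study packings. The principle that the two partial gradients of a function are related by a volume-preserving correspondence is the classical method of generating functions~\cite{Arn89}. The closest use of it that we know in Finsler geometry is due to Ivanov~\cite[Section~2]{Iva13}. For smooth metrics, he parametrizes the dual unit spheres by the differentials of an ``enveloping function'' and exchanges integrals to express Holmes--Thompson volume through boundary data. Our contribution is to observe that, for $\varphi$, the second partial gradient is exactly the shadow map, and that this proves Theorem~\ref{thm:main} with no regularity assumptions.

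Crofton formulas for Holmes--Thompson area in more general Finsler spaces are due to \'Alvarez Paiva and Fernandes~\cite{AlF98}, Schneider~\cite{Sch01}, and \'Alvarez Paiva and Berck~\cite{AlB06}. Cauchy-type formulas for Hilbert planes were given by Alexander, Berg, and Foote~\cite{ABF05}. We use none of these results.

Section~\ref{s:prelim} collects definitions and standard facts, and Section~\ref{s:cauchy} proves Theorem~\ref{thm:main}. Section~\ref{s:other}, which is not needed for that proof, applies the same argument to three related formulas.

%=======================================================================
\section{Preliminaries} \label{s:prelim}
%=======================================================================

A \emph{convex body} is a compact convex subset of $\RE^d$ with interior points. The origin is denoted by $O$, and the \emph{polar} of a set $C$ is $\polar{C} = \{y : \inner{z}{y} \leq 1 \text{ for all } z \in C\}$. A boundary point $x$ of a convex body is \emph{smooth} if it lies on only one supporting hyperplane, and we then write $T_x$ for the parallel linear subspace. Almost every boundary point is smooth~\cite[Theorem~2.2.5]{Sch14}.

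The \emph{support function} $h_K(u) = \max_{z \in K} \inner{z}{u}$ is Lipschitz and positively homogeneous on $\RE^d$. It is therefore differentiable at $\sigma$-almost every $u \in S^{d-1}$, and we call these directions \emph{regular}. The function $w \mapsto h_K(w) - \inner{v_K(u)}{w}$ is nonnegative and vanishes at $w = u$, so
\begin{equation} \label{eq:grad}
    \nabla h_K(u) ~=~ v_K(u) \qquad \text{for regular $u$}.
\end{equation}
By uniqueness and compactness, $T_x$ is continuous on the set of smooth points, and $v_K(u)$ is continuous on the set of regular directions.

\subsection{Holmes--Thompson Surface Area} \label{s:ht}

In the Funk geometry of $K$, the unit ball at $x \in \interior(K)$ is $K - x$. The Holmes--Thompson density~\cite{HoT79} at a smooth point $x \in \bd G$ is $1/\omega_{d-1}$ times the area of the polar of $(K-x) \cap T_x$, taken within $T_x$. This polar equals $\orthproj{\polar{(K-x)}}{T_x}$, because by the Hahn--Banach theorem a linear functional on $T_x$ is at most $1$ on $(K-x) \cap T_x$ if and only if it extends to a linear functional that is at most $1$ on $K-x$. Thus
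\begin{equation} \label{eq:area}
    \area^F_K(G)
        ~=~ \frac{1}{\omega_{d-1}} \int_{\bd G} \lambda_{d-1}\big(\orthproj{\polar{(K-x)}}{T_x}\big) \, d\lambda_{d-1}(x).
\end{equation}

\subsection{Change of Variables} \label{s:change}

We use the textbook area formula in the following form (see~\cite[Theorem~2.91]{AFP00} or~\cite[Corollary~3.2.20]{Fed69}). It applies because the boundary of a convex body is a finite union of Lipschitz graphs.

\begin{lemma}[Area Formula] \label{lem:area}
Let $M$ be a compact subset of the boundary of a convex body in $\RE^d$. Let $f$ be a locally Lipschitz map from a neighborhood of $M$ into a hyperplane $H$, differentiable at $\lambda_{d-1}$-almost every point of $M$. Then
\[
    \int_M Jf(x) \, d\lambda_{d-1}(x) ~=~ \int_H \#\big(M \cap f^{-1}(z)\big) \, d\lambda_{d-1}(z).
\]
Here the Jacobian $Jf(x)$ is the absolute determinant, in orthonormal bases, of $Df(x)$ regarded as a map from $T_x$ to the linear subspace parallel to $H$.
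\end{lemma}

For projections, the multiplicity on the right-hand side is two.

\begin{lemma}[Double Covering] \label{lem:two}
Let $C$ be a convex body and $H$ a hyperplane. Let $\pi : C \to H$ be a parallel projection, or the central projection from a point outside $C \cup H$ whose rays through $C$ all meet $H$. Then almost every point of $\pi(C)$ has exactly two preimages in $\bd C$.
\end{lemma}

\begin{proof}
The map $\pi$ is continuous and takes segments to segments. Hence $\pi(\interior(C))$ is a dense convex subset of $\pi(C)$, and so it contains all of $\pi(C)$ except possibly part of its boundary in $H$, a null set. The projecting line through a point of $\pi(\interior(C))$ meets the interior of $C$, and therefore meets $\bd C$ exactly twice.
\end{proof}

%=======================================================================
\section{Cauchy's Formula for General Convex Bodies} \label{s:cauchy}
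%=======================================================================

Fix convex bodies $G \subset \interior(K)$. For $x \in \interior(K)$ and $u \neq O$, let
\[
    \rho(x,u) ~=~ h_K(u) - \inner{x}{u} ~=~ h_{K-x}(u) ~>~ 0.
\]
For each smooth point $x \in \bd G$ we define a map $P_x : \RE^d \setminus \{O\} \to T_x$, and for each $u \in S^{d-1}$ we define a map $Q_u : \interior(K) \to -u^*$, by
\[
    P_x(u) ~=~ \orthproj{\frac{u}{\rho(x,u)}}{T_x}
    \qquad\text{and}\qquad
    Q_u(x) ~=~ \frac{x - v_K(u)}{\rho(x,u)}.
\]
The values of $Q_u$ do lie in $-u^*$, since $\inner{x - v_K(u)}{u} = -\rho(x,u)$. The map $Q_u$ is smooth, and $P_x$ is locally Lipschitz and differentiable at every regular direction. We take the Jacobian of $P_x$ along $S^{d-1}$ and that of $Q_u$ along $\bd G$.

\begin{lemma}[Equal Jacobians] \label{lem:jac}
If $x \in \bd G$ is smooth and $u \in S^{d-1}$ is regular, then $JP_x(u) = JQ_u(x)$.
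\end{lemma}

\begin{proof}
Write $v = v_K(u)$ and $\rho = \rho(x,u)$. We have $\nabla_x \rho = -u$ and, by Eq.~\eqref{eq:grad}, $\nabla_u \rho = v - x$. Let $a \in T_x$ and $b \in u^\perp$. Projecting onto $T_x$ does not change inner products with $a$, so the quotient rule gives
\begin{equation} \label{eq:adjoint}
    \inner{a}{DP_x(u)\, b}
        ~=~ \frac{\inner{a}{b}}{\rho} + \frac{\inner{a}{u} \inner{x-v}{b}}{\rho^2}
        ~=~ \inner{DQ_u(x)\, a}{b}.
\end{equation}
Thus $DP_x(u) : u^\perp \to T_x$ and $DQ_u(x) : T_x \to u^\perp$ are adjoint. In orthonormal bases their matrices are transposes of each other, and so they have the same determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First fix a smooth point $x \in \bd G$. For $t \geq 0$, the point $t u$ lies in $\polar{(K-x)}$ exactly when $t \rho(x,u) \leq 1$. Hence $u \mapsto u/\rho(x,u)$ is a bijection from $S^{d-1}$ onto the boundary of the convex body $\polar{(K-x)}$, and $P_x$ is this bijection followed by an orthogonal projection. By Lemmas~\ref{lem:area} and~\ref{lem:two},
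\begin{equation} \label{eq:P}
    \int_{S^{d-1}} JP_x(u) \, d\sigma(u) ~=~ 2 \, \lambda_{d-1}\big(\orthproj{\polar{(K-x)}}{T_x}\big).
\end{equation}
Next fix $u \in S^{d-1}$. The point $Q_u(x)$ is the central projection of $x - v_K(u)$ from $O$ onto $-u^*$, so $Q_u(G) = S_K(G,u)$. By the same two lemmas,
\begin{equation} \label{eq:Q}
    \int_{\bd G} JQ_u(x) \, d\lambda_{d-1}(x) ~=~ 2 \, \lambda_{d-1}(S_K(G,u)).
\end{equation}
By Lemma~\ref{lem:jac}, the two integrands agree whenever $x$ is smooth and $u$ is regular. These pairs have full measure in $\bd G \times S^{d-1}$, and on them the common value is continuous by Eq.~\eqref{eq:adjoint}, hence measurable. By Tonelli's theorem, the integral of Eq.~\eqref{eq:P} over $x$ equals the integral of Eq.~\eqref{eq:Q} over $u$. In view of Eq.~\eqref{eq:area}, this says that
\[
    2 \, \omega_{d-1} \area^F_K(G) ~=~ 2 \int_{S^{d-1}} \lambda_{d-1}(S_K(G,u)) \, d\sigma(u). \qedhere
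\]
\end{proof}

%=======================================================================
\section{Connections to Other Formulas} \label{s:other}
%=======================================================================

Changing the function $\varphi$ gives short proofs of three further known results. We first restate the argument of Section~\ref{s:cauchy} in a form that covers all of them.

\begin{lemma}[Exchange] \label{lem:exchange}
Let $M$ and $N$ be compact subsets of boundaries of convex bodies in $\RE^d$, with tangent spaces $T_x$ for $x \in M$ and $T_y$ for $y \in N$. Let $p(x,y)$ and $q(x,y)$ take values in $\RE^d$, with each $p(x,\cdot)$ locally Lipschitz near $N$ and each $q(\cdot,y)$ locally Lipschitz near $M$. Suppose that, on a product of subsets of full measure in $M$ and $N$, the matrices $D_y p$ and $D_x q$ exist, are continuous, and are transposes of each other. Set $P_x(y) = \orthproj{p(x,y)}{T_x}$ and $Q_y(x) = \orthproj{q(x,y)}{T_y}$. Then, with all integrals taken against $\lambda_{d-1}$,
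\[
    \int_M \int_{T_x} \#\big(N \cap P_x^{-1}(z)\big) \, dz \, dx
        ~=~ \int_N \int_{T_y} \#\big(M \cap Q_y^{-1}(z)\big) \, dz \, dy.
\]
In particular, this holds for $p = \nabla_x \varphi$ and $q = \nabla_y \varphi$ whenever $\varphi$ is $C^2$ near $M \times N$.
\end{lemma}

\begin{proof}
For almost every $(x,y)$, the maps $DP_x(y) : T_y \to T_x$ and $DQ_y(x) : T_x \to T_y$ are adjoint. By Lemma~\ref{lem:area} and Tonelli's theorem, both sides equal the integral of their common Jacobian over $M \times N$.
\end{proof}

\subsection{Vertex Decomposition for Convex Polytopes}

For a vertex $v$ of a polytope $K$, let $K_v = \cone(K-v)$ and $G_v = \cone(G-v)$. The Funk volume of this pair of cones is defined in~\cite{ArM26a} as
\[
    \vol^F_{K_v}(G_v) ~=~ \frac{1}{\omega_{d-1}} \int_{G_v \cap S^{d-1}} \lambda_{d-1}\big(\polar{K_v} \cap -x^*\big) \, d\sigma(x).
\]
The decomposition on which the original proof rests can now be deduced from Theorem~\ref{thm:main}.

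\begin{corollary}[{\cite[Theorem~2]{ArM26a}}]
If $K$ is a convex polytope and $G \subset \interior(K)$ is a convex body, then $\area^F_K(G) = \sum_v \vol^F_{K_v}(G_v)$, where $v$ ranges over the vertices of $K$.
\end{corollary}

\begin{proof}
Let $M = G_v \cap S^{d-1}$ and $N = \polar{K_v} \cap S^{d-1}$. Since $\inner{x}{y} < 0$ on $M \times N$, we may take $\varphi(x,y) = -\log(-\inner{x}{y})$. Then $p = -y/\inner{x}{y}$ maps $N$ bijectively onto $\polar{K_v} \cap -x^*$, and $q = -x/\inner{x}{y}$ maps $M$ bijectively onto $G_v \cap -y^*$. The projections onto $T_x = x^\perp$ and $T_y = y^\perp$ merely translate these sections, so Lemma~\ref{lem:exchange} gives
\[
    \vol^F_{K_v}(G_v) ~=~ \frac{1}{\omega_{d-1}} \int_N \lambda_{d-1}(G_v \cap -y^*) \, d\sigma(y).
\]
For almost every $y \in N$ we have $v_K(y) = v$, and so $G_v \cap -y^* = S_K(G,y)$. As $v$ varies, the sets $N$ partition $S^{d-1}$ up to a null set. Now sum over $v$ and apply Theorem~\ref{thm:main}.
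\end{proof}

\subsection{Minkowski Geometry}

Suppose that $O \in \interior(K)$. The Minkowski surface area $\area^M_K(G)$ is given by Eq.~\eqref{eq:area} with $\polar{K}$ in place of $\polar{(K-x)}$. The Minkowski shadow of $G$ is $\Pi_u(G)$, where
\[
    \Pi_u(x) ~=~ \frac{1}{h_K(u)} \left( x - \frac{\inner{x}{u}}{h_K(u)} \, v_K(u) \right).
\]
The following formula is obtained in~\cite{ArM26a} as a scaling limit of Theorem~\ref{thm:main}. Here it comes directly from the function $\varphi(x,u) = \inner{x}{u}/h_K(u)$.

\begin{corollary}[{\cite[Section~5.2]{ArM26a}}]
For convex bodies $G$ and $K$ with $O \in \interior(K)$,
\[
    \area^M_K(G) ~=~ \frac{1}{\omega_{d-1}} \int_{S^{d-1}} \lambda_{d-1}(\Pi_u(G)) \, d\sigma(u).
\]
\end{corollary}

\begin{proof}
Take $M = \bd G$, $N = S^{d-1}$, $p(x,u) = u/h_K(u)$, and $q(x,u) = \Pi_u(x)$. At a regular direction $u$, with $h = h_K(u)$ and $v = v_K(u)$, the matrices $D_u p = I/h - u v^{\mathsf T}/h^2$ and $D_x q = I/h - v u^{\mathsf T}/h^2$ are transposes. The map $p(x,\cdot)$ is a bijection onto $\bd \polar{K}$, and $\Pi_u$ is a parallel projection onto $u^\perp$ followed by a dilation. By Lemma~\ref{lem:two}, the inner integrals in Lemma~\ref{lem:exchange} are $2\lambda_{d-1}(\orthproj{\polar{K}}{T_x})$ and $2\lambda_{d-1}(\Pi_u(G))$.
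\end{proof}

\subsection{Funk Area Duality}

Our last identity is due to Faifman~\cite{Fai24}, who proved it by symplectic methods. Other proofs appear in~\cite[Appendix~B]{ArM26a} and~\cite[Appendix~C]{ArM26b}.

\begin{corollary}[\cite{Fai24}]
If $G$ and $K$ are convex bodies with $O \in \interior(G)$ and $G \subset \interior(K)$, then $\area^F_K(G) = \area^F_{\polar{G}}(\polar{K})$.
\end{corollary}

\begin{proof}
Take $M = \bd G$, $N = \bd \polar{K}$, and $\varphi(x,y) = -\log(1 - \inner{x}{y})$. Writing $y = u/h_K(u)$ with $u \in S^{d-1}$, we have $p = y/(1 - \inner{x}{y}) = u/\rho(x,u)$. Thus $p(x,\cdot)$ is a bijection from $N$ onto the boundary of $\polar{(K-x)}$, and by Lemma~\ref{lem:two} the left-hand side of Lemma~\ref{lem:exchange} is $2\omega_{d-1} \area^F_K(G)$. Replacing $(G,K)$ by $(\polar{K},\polar{G})$ interchanges $M$ and $N$, and $\varphi$ is symmetric. The right-hand side is therefore $2\omega_{d-1} \area^F_{\polar{G}}(\polar{K})$.
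\end{proof}

%=======================================================================
\section*{Concluding Remarks and Open Problems}
%=======================================================================

The Funk--Cauchy formula comes down to the symmetry of the mixed derivatives of $-\log \rho$. Only first derivatives of $h_K$ occur in Eq.~\eqref{eq:adjoint}, which is why polytopes and smooth bodies can be treated together.

Arya and Mount~\cite{ArM26a} ask about analogs for quermassintegrals and about the exact Hilbert surface area. We do not settle these questions. Our argument needs the dual unit spheres to be traced by the gradient of one explicit function, and it would be interesting to find such a function for the Hilbert geometry whose other partial gradient again describes a shadow.

\end{document}
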